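\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\tilde}

\begin{document}

\title[A short proof of the linear profile decomposition]
{A short proof of the linear profile decomposition for the fourth order Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the linear profile decomposition of Jiang, Pausader and Shao for the one dimensional equation
$$iu_t-\mu\Delta u+\Delta^2u=0,\qquad \mu\ge0,$$
with $L^2$ data. The main step is an inverse Strichartz inequality. To prove it we cut the frequency line at one point, apply Plancherel's theorem to the product of the two halves of the solution, and integrate over the position of the cut. The proof of the decomposition uses no dyadic decomposition, interpolation or dispersive estimate, and it yields the Strichartz inequality along the way.
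\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear profile decomposition}
Fix $\mu\ge0$. This paper concerns sequences of solutions to
\begin{equation}\label{eq:4S}
\begin{cases}
iu_t-\mu\Delta u+\Delta^2u=0,\quad (t,x)\in\R\times\R,\\
u(0,\cdot)=f\in L^2(\R).
\end{cases}
\end{equation}
Put
$$\omega(\xi):=\xi^4+\mu\xi^2,\qquad P(\xi):=\tfrac12\omega''(\xi)=\mu+6\xi^2,$$
and let $S_\mu(t)$ and $D_\mu^{1/3}$ be the Fourier multipliers with symbols $e^{it\omega}$ and $P^{1/6}$. The solution of \eqref{eq:4S} is $S_\mu(t)f$, and it obeys the Strichartz inequality of Kenig, Ponce and Vega \cite{KPV},
\begin{equation}\label{eq:strichartz}
\|D_\mu^{1/3}S_\mu(t)f\|_{L^6_{t,x}}\le C\|f\|_{L^2}.
\end{equation}

A profile decomposition describes how compactness fails in such an inequality. Results of this kind go back to Bahouri and G\'erard \cite{BG} for the wave equation and to Merle and Vega \cite{MV} for the Schr\"odinger equation; see also \cite{CK,Keraani}, and \cite{Shao} for the Airy equation. For \eqref{eq:4S} the decomposition is due to Jiang, Pausader and Shao \cite{JPS}. They used it to obtain a dichotomy on the existence of extremals for \eqref{eq:strichartz} when $\mu=0$, which was later resolved in \cite{BOQ}. Higher dimensions are treated in \cite{JSS}. Our purpose is to give a simpler proof of the decomposition in \cite{JPS}.

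The proof rests on one estimate. For an interval $I$, define $f_I$ by $\widehat{f_I}=1_I\widehat f$, and set
$$\|f\|_*:=\sup_I|I|^{-1/2}\|S_\mu(t)f_I\|_{L^\infty_{t,x}},$$
where $I$ runs over the compact intervals of positive length.

\begin{lemma}\label{le:refined}
For every $\mu\ge0$ and $f\in L^2$,
\begin{equation}\label{eq:refined}
\|D_\mu^{1/3}S_\mu(t)f\|_{L^6_{t,x}}\le 6\,\|f\|_*^{1/3}\|f\|_{L^2}^{2/3}.
\end{equation}
\end{lemma}

By H\"older's inequality, $\|f\|_*\le\sup_I|I|^{\frac12-\frac1p}\|\widehat f\|_{L^p(I)}$ for all $p\ge1$. So \eqref{eq:refined} contains the refinement used in \cite{JPS}, where $p>1$. Unlike that refinement, it is sensitive to the phase of $\widehat f$. It therefore locates a profile in space and time as well as in frequency.

\begin{theorem}[Linear profile decomposition, \cite{JPS}]\label{thm:main}
Let $\mu\ge0$ and let $(u_n)_{n\ge1}$ be complex-valued functions with $\|u_n\|_{L^2}\le1$. After passing to a subsequence, there are functions $\phi^j\in L^2$ and parameters $(h_n^j,\xi_n^j,x_n^j,t_n^j)\in(0,\infty)\times\R^3$, $j\ge1$, with the following properties. For each $j$, either $\xi_n^j\equiv0$ or $|h_n^j\xi_n^j|\to\infty$. If $w_n^l$ is defined by
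\begin{equation}\label{eq:decomposition}
u_n=\sum_{j=1}^lS_\mu(t_n^j)g_n^j\bigl[e^{i(\cdot)h_n^j\xi_n^j}\phi^j\bigr]+w_n^l,
\end{equation}
where $g_n^j\phi(x):=(h_n^j)^{-1/2}\phi\bigl((x-x_n^j)/h_n^j\bigr)$, then
\begin{equation}\label{eq:error}
\lim_{l\to\infty}\limsup_{n\to\infty}\|D_\mu^{1/3}S_\mu(t)w_n^l\|_{L^6_{t,x}}=0.
\end{equation}
For $j\ne k$, either
\begin{equation}\label{eq:ortho1}
\frac{h_n^j}{h_n^k}+\frac{h_n^k}{h_n^j}+h_n^j|\xi_n^j-\xi_n^k|\to\infty,
\end{equation}
or $(h_n^j,\xi_n^j)=(h_n^k,\xi_n^k)$ for all $n$ and
\begin{multline}\label{eq:ortho2}
\frac{|t_n^j-t_n^k|}{(h_n^j)^4}+\frac{|t_n^j-t_n^k|\,(\mu+6(\xi_n^j)^2)}{(h_n^j)^2}\\
+\frac{|x_n^j-x_n^k-2(t_n^j-t_n^k)(2(\xi_n^j)^2+\mu)\xi_n^j|}{h_n^j}\to\infty.
\end{multline}
\end{theorem}

\begin{remark}[Orthogonality of profiles]\label{re:ortho}
We also prove the two identities that accompany the theorem in \cite{JPS}. Let $Q_n^j$ be the result of applying $D_\mu^{1/3}S_\mu(t)$ to the $j$-th summand in \eqref{eq:decomposition}. For each $l$, as $n\to\infty$,
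\begin{gather}
\|u_n\|_{L^2}^2-\sum_{j=1}^l\|\phi^j\|_{L^2}^2-\|w_n^l\|_{L^2}^2\to0,\label{eq:L2}\\
\Bigl\|\sum_{j=1}^lQ_n^j\Bigr\|_{L^6_{t,x}}^6-\sum_{j=1}^l\|Q_n^j\|_{L^6_{t,x}}^6\to0.\label{eq:L6}
\end{gather}
In \cite{JPS}, \eqref{eq:L6} is needed to prove \eqref{eq:error}. Here it plays no part in the proof of the theorem.
\end{remark}

\subsection{The method and earlier work}
The idea is easiest to see for $u=e^{it\Delta}f$, with $\|f\|_*$ defined through $e^{it\Delta}$. Let $u_{<c}$ and $u_{>c}$ be the parts of $u$ with frequencies below and above $c$, and fix $(t,x)$. The path $c\mapsto u_{<c}(t,x)$ runs from $0$ to $u(t,x)$, and it is H\"older continuous of order $1/2$ with constant $\|f\|_*$. Hence it stays well away from both endpoints on an interval of length $\gtrsim|u(t,x)|^2/\|f\|_*^2$. This gives the pointwise bound
$$|u|^6\lesssim\|f\|_*^2\int_\R|u_{<c}\,u_{>c}|^2\,dc.$$
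When $\|u_{<c}u_{>c}\|_{L^2_{t,x}}^2$ is computed by Plancherel's theorem, a pair of frequencies $\xi<c<\eta$ carries the singular factor $(\eta-\xi)^{-1}$. The cuts that separate this pair have measure $\eta-\xi$. Integration in $c$ therefore cancels the singularity, and $\|u\|_{L^6}^6\lesssim\|f\|_*^2\|f\|_{L^2}^4$ follows. For \eqref{eq:4S} we only have to replace $dc$ by $P(c)^{1/3}dc$.

\begin{remark}[A comparison with other proofs]
The proof in \cite{JPS} follows \cite{CK,Shao}. It has four parts: a refined inequality, obtained from the Hausdorff--Young inequality and decompositions into Whitney pairs and level sets; a localized restriction estimate; an extraction in two stages; and a case analysis for \eqref{eq:L6}. Di and Yan \cite{DY} treat the symbols $|\xi|^\alpha$, which include the case $\mu=0$, also in two stages.

Extracting all parameters at once from an inverse Strichartz inequality is a known strategy. See Tao \cite[Appendix A]{Tao} and Killip and Visan \cite{KV} for the Schr\"odinger equation. Frank and Sabin \cite{FS} prove an inequality of the same type as \eqref{eq:refined} for the Airy equation. In these works the inequality comes from bilinear $L^p$ estimates summed over a Whitney decomposition. Jao, Killip and Visan \cite{JKV} give a different proof for one dimensional second order operators, through an inverse Hardy--Littlewood--Sobolev inequality, interpolation and a wave packet estimate in $L^4$. Our contribution is to replace these arguments by the integration over cuts, of which we know no earlier use.

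The other ingredients are standard. The bilinear $L^2$ computation is classical \cite{Fefferman,OT}. The pointwise alternative between one short interval and two separated pieces is in the spirit of Bourgain and Guth \cite{BoGu}. The iteration in Section \ref{sec:decomposition} is the usual Hilbert space scheme \cite{KV,ST}, and Lemma \ref{le:frames} is a version of the conditional dislocation property of \cite{DY}. Section \ref{sec:L6} adapts the rescaling argument used for equations with exact symmetries \cite{BG,Keraani,MV}.
\end{remark}

After fixing notation in Section \ref{sec:notations}, we prove Lemma \ref{le:refined} in Section \ref{sec:refined}. Section \ref{sec:frames} compares two sequences of parameters, and Section \ref{sec:decomposition} proves Theorem \ref{thm:main} and \eqref{eq:L2}. Section \ref{sec:L6} proves \eqref{eq:L6}.

\section{Notations}\label{sec:notations}
We write $X\lesssim Y$ if $X\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Constants may depend on fixed test functions and sets, but never on $n$. Weak convergence in $L^2$ is denoted by $\rightharpoonup$, and $\langle f,g\rangle:=\int f\overline g$. Our Fourier transform is $\widehat f(\xi):=\int e^{-ix\xi}f(x)\,dx$, so that $\|\widehat f\|_{L^2}^2=2\pi\|f\|_{L^2}^2$ and $S_\mu(t)$ is unitary. Subsequences are not relabeled.

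For $\gamma=(h,\xi,x,t)\in(0,\infty)\times\R^3$, define a unitary operator $T_\gamma$ on $L^2$ by
\begin{equation}\label{eq:T}
\widehat{T_\gamma\phi}(\zeta):=h^{1/2}e^{i(t\omega(\zeta)-x\zeta)}\,\widehat\phi\bigl(h(\zeta-\xi)\bigr).
\end{equation}
The $j$-th summand in \eqref{eq:decomposition} is then $T_{\gamma_n^j}\phi^j$, where $\gamma_n^j=(h_n^j,\xi_n^j,x_n^j,t_n^j)$. We call $(h,\xi)$ the \emph{window} of $\gamma$.

Let $\widehat\chi=1_{[0,1]}$, so that $\|\chi\|_{L^2}\le1$. For $I=[\xi,\xi+1/h]$, Plancherel's theorem gives $\langle f,T_\gamma\chi\rangle=|I|^{-1/2}\bigl(S_\mu(-t)f_I\bigr)(x)$. Hence
\begin{equation}\label{eq:star}
\|f\|_*=\sup_\gamma|\langle f,T_\gamma\chi\rangle|\le\|f\|_{L^2}.
\end{equation}

\section{The refinement of the Strichartz inequality}\label{sec:refined}
Let $dm:=P(\xi)^{1/3}d\xi$. For $I=[a,b]$ put $p_I:=\max_IP$. The mean of $P$ over $I$ is
$$\mu+2(a^2+ab+b^2)\ge\mu+\tfrac32\max(a^2,b^2)\ge\tfrac14p_I.$$
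Since $\omega''=2P$, and $P^{1/3}\ge p_I^{-2/3}P$ on $I$, it follows that
\begin{equation}\label{eq:weight}
\omega'(b)-\omega'(a)\ge\tfrac12p_I|I|,\qquad \tfrac14p_I^{1/3}|I|\le m(I)\le p_I^{1/3}|I|.
\end{equation}

\begin{proof}[Proof of Lemma \ref{le:refined}]
Assume first that $\widehat f$ has compact support. For an interval $I$, bounded or not, let
$$v_I(t,x):=\frac1{2\pi}\int_Ie^{i(x\xi+t\omega(\xi))}P(\xi)^{1/6}\widehat f(\xi)\,d\xi.$$
Write $v:=v_\R=D_\mu^{1/3}S_\mu(t)f$, $v_{<c}:=v_{(-\infty,c)}$ and $v_{>c}:=v_{(c,\infty)}$.

\textbf{Step 1. Inserting the weight.} Fix $(t,x)$ and $I=[a,b]$. The function $U(\xi):=(S_\mu(t)f_{[a,\xi]})(x)$ is absolutely continuous on $I$, vanishes at $a$, and is bounded by $|I|^{1/2}\|f\|_*$. The weight $P^{1/6}$ is absolutely continuous and is monotone on each side of the origin, so its variation on $I$ is at most $2p_I^{1/6}$. Integration by parts and \eqref{eq:weight} give
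\begin{equation}\label{eq:holder}
|v_I(t,x)|=\Bigl|\int_IP^{1/6}U'\,d\xi\Bigr|\le3p_I^{1/6}|I|^{1/2}\|f\|_*\le6\,m(I)^{1/2}\|f\|_*.
\end{equation}

\textbf{Step 2. A pointwise bound.} Fix $(t,x)$ with $\lambda:=|v(t,x)|/3>0$. The function $c\mapsto|v_{<c}(t,x)|$ is continuous. It equals $0$ far to the left and $3\lambda$ far to the right. Let $b$ be the first point where it equals $2\lambda$, and let $a$ be the last point before $b$ where it equals $\lambda$. For $c\in I:=[a,b]$ we have $\lambda\le|v_{<c}|\le2\lambda$, and so $|v_{>c}|=|v-v_{<c}|\ge\lambda$. Moreover $|v_I|=|v_{<b}-v_{<a}|\ge\lambda$, so $\lambda^2\le36\|f\|_*^2\,m(I)$ by \eqref{eq:holder}. Therefore
\begin{equation}\label{eq:pointwise}
3^{-6}|v|^6=\lambda^6\le36\|f\|_*^2\,m(I)\lambda^4\le36\|f\|_*^2\int_\R|v_{<c}\,v_{>c}|^2\,dm(c).
\end{equation}
The inequality between the outer terms is trivial where $v=0$.

\textbf{Step 3. Integration over the cuts.} As $\omega$ is strictly convex, the map $(\xi,\eta)\mapsto(\xi+\eta,\omega(\xi)+\omega(\eta))$ is injective on $\{\xi<\eta\}$. Its Jacobian is $\omega'(\eta)-\omega'(\xi)>0$. Make this change of variables in the double integral that defines $v_{<c}v_{>c}$, apply Plancherel's theorem in $(t,x)$, and change variables back. The result is the identity, valid in $[0,\infty]$,
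$$\|v_{<c}\,v_{>c}\|_{L^2_{t,x}}^2=\frac1{4\pi^2}\iint_{\xi<c<\eta}\frac{P(\xi)^{1/3}P(\eta)^{1/3}}{\omega'(\eta)-\omega'(\xi)}\,|\widehat f(\xi)\widehat f(\eta)|^2\,d\xi\,d\eta.$$
Integration against $dm(c)$ produces the factor $m([\xi,\eta])$. By \eqref{eq:weight},
$$\frac{P(\xi)^{1/3}P(\eta)^{1/3}\,m([\xi,\eta])}{\omega'(\eta)-\omega'(\xi)}\le2.$$
Thus
$$\int_\R\|v_{<c}\,v_{>c}\|_{L^2_{t,x}}^2\,dm(c)\le\frac2{4\pi^2}\iint_{\xi<\eta}|\widehat f(\xi)\widehat f(\eta)|^2\,d\xi\,d\eta=\|f\|_{L^2}^4.$$
Integrating \eqref{eq:pointwise} in $(t,x)$ now gives \eqref{eq:refined}, because $36\cdot3^6\le6^6$.

By \eqref{eq:star}, we have also proved \eqref{eq:strichartz} for compactly supported $\widehat f$, and hence for all $f\in L^2$ by density. For general $f$, apply \eqref{eq:refined} to $f_{[-R,R]}$, note that $\|f_{[-R,R]}\|_*\le\|f\|_*$, and let $R\to\infty$.
\end{proof}

\section{Comparison of frames}\label{sec:frames}
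For $\gamma=(h,\xi,x,t)$ and $\wt\gamma=(\wt h,\wt\xi,\wt x,\wt t)$, let
$$A(\gamma,\wt\gamma):=\frac h{\wt h}+\frac{\wt h}h+h|\xi-\wt\xi|.$$
If the two windows are equal, put $p:=P(\xi)+h^{-2}$ and
$$B(\gamma,\wt\gamma):=\frac{p\,|t-\wt t|}{h^2}+\frac{|x-\wt x-(t-\wt t)\omega'(\xi)|}h.$$
These are the expressions in \eqref{eq:ortho1} and \eqref{eq:ortho2}.

\begin{definition}
A \emph{frame} is a sequence $(\gamma_n)$ of parameters. It is \emph{normalized} if $\xi_n\equiv0$ or $|h_n\xi_n|\to\infty$. Two frames are \emph{orthogonal} if $A(\gamma_n,\wt\gamma_n)\to\infty$, or if their windows agree for all $n$ and $B(\gamma_n,\wt\gamma_n)\to\infty$.
\end{definition}

Orthogonality is a symmetric relation, since $A(\wt\gamma,\gamma)\le A(\gamma,\wt\gamma)^2$ and $B$ is symmetric. We shall use the Taylor expansion
\begin{equation}\label{eq:taylor}
\begin{gathered}
\omega\Bigl(\xi+\frac\eta h\Bigr)=\omega(\xi)+\omega'(\xi)\frac\eta h+\frac p{h^2}\Phi(\eta),\\
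\Phi(\eta):=\frac{P(\xi)\eta^2+4\xi h^{-1}\eta^3+h^{-2}\eta^4}p.
\end{gathered}
\end{equation}
The coefficients of $\Phi$ lie in $[-1,1]$. Those of $\eta^2$ and $\eta^4$ are nonnegative and add up to $1$.

\begin{lemma}\label{le:frames}
Let $(\gamma_n)$ and $(\wt\gamma_n)$ be frames, and let $V_n:=T_{\wt\gamma_n}^{-1}T_{\gamma_n}$.
\begin{enumerate}
\item[(a)] If the frames are orthogonal, then $V_n\phi\rightharpoonup0$ for all $\phi\in L^2$.
\item[(b)] Suppose that $(x_n,t_n)\equiv(\wt x_n,\wt t_n)$ and $A(\gamma_n,\wt\gamma_n)$ is bounded, or that the windows agree and $B(\gamma_n,\wt\gamma_n)$ is bounded. Then, along a subsequence, $V_n\phi$ converges in $L^2$ for all $\phi\in L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:T},
\begin{equation}\label{eq:V}
\widehat{V_n\phi}(\eta)=e^{i\Psi_n(\eta)}\,r_n^{1/2}\,\widehat\phi(r_n\eta+d_n),
\end{equation}
where $r_n=h_n/\wt h_n$, $d_n=h_n(\wt\xi_n-\xi_n)$, and $\Psi_n(\eta)$ is the value of $(t_n-\wt t_n)\omega(\zeta)-(x_n-\wt x_n)\zeta$ at $\zeta=\wt\xi_n+\eta/\wt h_n$. If the windows agree, then $r_n=1$, $d_n=0$, and \eqref{eq:taylor} gives
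\begin{equation}\label{eq:Psi}
\Psi_n(\eta)=\theta_n+y_n\eta+s_n\Phi_n(\eta),\qquad|y_n|+|s_n|=B_n:=B(\gamma_n,\wt\gamma_n),
\end{equation}
for some real numbers $\theta_n,y_n,s_n$.

In the first case of (b), $\Psi_n=0$ and we may assume that $(r_n,d_n)$ converges in $(0,\infty)\times\R$. The claim follows from the continuity of translations and dilations on $L^2$. In the second case we may assume that $e^{i\theta_n}$, $y_n$, $s_n$ and the coefficients of $\Phi_n$ converge, and dominated convergence applies.

For (a), it is enough to show that every subsequence has a further subsequence along which $\langle V_n\phi,\psi\rangle\to0$ for all $\phi,\psi$ in dense subsets of $L^2$. Take $\widehat\phi,\widehat\psi\in C_c^\infty$.

Suppose that $A(\gamma_n,\wt\gamma_n)\to\infty$. By \eqref{eq:V}, $|\langle V_n\phi,\psi\rangle|\lesssim\min(r_n,1/r_n)^{1/2}$, which settles the case $r_n+1/r_n\to\infty$. If instead $r_n\sim1$, then $|d_n|\to\infty$, and the Fourier supports of $V_n\phi$ and $\psi$ are eventually disjoint.

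Suppose finally that the windows agree and $B_n\to\infty$. By \eqref{eq:Psi}, the polynomials $q_n:=\Psi_n'/B_n$ have degree at most $3$ and bounded coefficients, and
$$|q_n(0)|+\tfrac12|q_n'(0)|+\tfrac1{24}|q_n'''(0)|=1.$$
So along a subsequence they converge to a nonzero polynomial $q$. We may take $\widehat\phi$ supported away from the finitely many zeros of $q$. One integration by parts then gives, for large $n$,
$$2\pi\langle V_n\phi,\psi\rangle=\frac i{B_n}\int e^{i\Psi_n}\Bigl(\widehat\phi\;\overline{\widehat\psi}\big/q_n\Bigr)'\,d\eta=O(B_n^{-1}).\qedhere$$
\end{proof}

\section{The linear profile decomposition}\label{sec:decomposition}

\begin{proof}[Proof of Theorem \ref{thm:main} and of \eqref{eq:L2}]
Write $T_n^j:=T_{\gamma_n^j}$ and $w_n^0:=u_n$. We argue by induction on $l\ge0$, passing to subsequences as needed. Suppose that we have functions $\phi^1,\dots,\phi^l$ and pairwise orthogonal normalized frames $(\gamma_n^1),\dots,(\gamma_n^l)$ such that $w_n^l=u_n-\sum_{j\le l}T_n^j\phi^j$ satisfies \eqref{eq:L2} and
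\begin{equation}\label{eq:weak}
(T_n^j)^{-1}w_n^l\rightharpoonup0\qquad(1\le j\le l).
\end{equation}
We may assume that $\varepsilon_l:=\lim_n\|w_n^l\|_*$ exists.

If $\varepsilon_l=0$, we stop. For $j>l$ we put $\phi^j:=0$ and $\gamma_n^j:=(h_n^j,0,0,0)$, with $h_n^j:=n\max(1,h_n^1,\dots,h_n^{j-1})$. All the assertions then hold, by Lemma \ref{le:refined}. So suppose that $\varepsilon_l>0$.

\textbf{Step 1. The next frame.} Call a frame $(\gamma_n)$ \emph{good} if
\begin{equation}\label{eq:good}
|\langle w_n^l,T_{\gamma_n}\psi\rangle|\to\varepsilon_l\quad\text{for some $\psi$ with }\|\psi\|_{L^2}\le1.
\end{equation}
A good frame exists by \eqref{eq:star}. If $(\gamma_n)$ is good and $(\wt\gamma_n)$ is related to it as in Lemma \ref{le:frames}(b), then $(\wt\gamma_n)$ is good along a subsequence. Indeed, $V_n\psi\to\wt\psi$ means that $\|T_{\gamma_n}\psi-T_{\wt\gamma_n}\wt\psi\|_{L^2}\to0$, and $\|\wt\psi\|_{L^2}\le1$.

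Take a good frame $(\gamma_n)$. We change its window at most twice, each time with $A$ bounded and $(x_n,t_n)$ unchanged, so that it stays good. First, we may assume that $|h_n\xi_n|$ either tends to infinity or is bounded. In the latter case we replace $\xi_n$ by $0$. Second, we may assume that for each $j\le l$ the sequence $A(\gamma_n,\gamma_n^j)$ either tends to infinity or is bounded. If it is bounded for some $j$, we choose one such $j$ and replace the window of $\gamma_n$ by that of $\gamma_n^j$.

The resulting frame is normalized. Since the earlier frames are pairwise orthogonal, for each $k\le l$ either $A(\gamma_n,\gamma_n^k)\to\infty$ or the windows of $\gamma_n$ and $\gamma_n^k$ agree for all $n$. In the latter case $B(\gamma_n,\gamma_n^k)\to\infty$. For otherwise $(\gamma_n^k)$ would be good along a subsequence, which contradicts \eqref{eq:weak}. Thus $\gamma_n^{l+1}:=\gamma_n$ is orthogonal to all the earlier frames.

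\textbf{Step 2. The next profile.} Pass to a subsequence along which $(T_n^{l+1})^{-1}w_n^l$ has a weak limit $\phi^{l+1}$. By \eqref{eq:good},
\begin{equation}\label{eq:large}
\varepsilon_l=|\langle\phi^{l+1},\psi\rangle|\le\|\phi^{l+1}\|_{L^2}.
\end{equation}
Let $w_n^{l+1}:=w_n^l-T_n^{l+1}\phi^{l+1}$. Then $(T_n^j)^{-1}w_n^{l+1}\rightharpoonup0$, by construction for $j=l+1$, and by \eqref{eq:weak} and Lemma \ref{le:frames}(a) for $j\le l$. The case $j=l+1$ gives
$$\|w_n^l\|_{L^2}^2=\|\phi^{l+1}\|_{L^2}^2+\|w_n^{l+1}\|_{L^2}^2+o(1).$$
So \eqref{eq:L2} holds for $l+1$, and the induction is complete.

\textbf{Step 3. The remainder.} If the process never stops, take a diagonal subsequence. For each $j$ this leaves $\gamma_n^j$ undefined for finitely many $n$. We fill in these values in increasing order of $j$, copying the window of an earlier frame if the $j$-th frame shares it, and using the window $(1,0)$ otherwise.

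By \eqref{eq:large} and \eqref{eq:L2}, we have $\sum_l\varepsilon_l^2\le\sum_j\|\phi^j\|_{L^2}^2\le1$ and $\limsup_n\|w_n^l\|_{L^2}\le1$. Lemma \ref{le:refined} now yields
$$\limsup_{n\to\infty}\|D_\mu^{1/3}S_\mu(t)w_n^l\|_{L^6_{t,x}}\le6\,\varepsilon_l^{1/3}\to0\qquad(l\to\infty).\qedhere$$
\end{proof}

It remains to justify \eqref{eq:L6}. We have
$$\Bigl|\,\bigl|\textstyle\sum_{j\le l}Q_n^j\bigr|^6-\sum_{j\le l}|Q_n^j|^6\Bigr|\le C_l\displaystyle\sum_{j\ne k}|Q_n^jQ_n^k|\,|Q_n^k|^4.$$
By H\"older's inequality and \eqref{eq:strichartz}, \eqref{eq:L6} is therefore a consequence of the next lemma.

\begin{lemma}\label{le:L6}
Let $(\gamma_n)$ and $(\wt\gamma_n)$ be orthogonal normalized frames, and let $\phi,\wt\phi\in L^2$. Set $Q_n:=D_\mu^{1/3}S_\mu(t)T_{\gamma_n}\phi$ and $\wt Q_n:=D_\mu^{1/3}S_\mu(t)T_{\wt\gamma_n}\wt\phi$. Then $\|Q_n\wt Q_n\|_{L^3_{t,x}}\to0$.
\end{lemma}

\section{Proof of Lemma \ref{le:L6}}\label{sec:L6}
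We use van der Corput's lemma \cite[p.~334]{Stein}: if $\Theta$ is smooth and real with $|\Theta''|\ge\lambda>0$ on $[a,b]$, and $F\in C^1([a,b])$, then
$$\Bigl|\int_a^be^{i\Theta}F\Bigr|\le C\lambda^{-1/2}\Bigl(|F(b)|+\int_a^b|F'|\Bigr).$$
By \eqref{eq:strichartz} and density, we may assume that the Fourier transforms of $\phi$ and $\wt\phi$ are smooth and supported in $E:=\{1/R\le|\eta|\le R\}$ for some $R>1$.

\textbf{Step 1. A majorant for one profile.} With $p_n=P(\xi_n)+h_n^{-2}$, introduce the affine coordinates
$$(s,y)=L_n(t,x):=\Bigl(\frac{p_n(t+t_n)}{h_n^2},\ \frac{x-x_n+(t+t_n)\omega'(\xi_n)}{h_n}\Bigr).$$
Their Jacobian is $\det L_n=p_n/h_n^3$. From \eqref{eq:T} and \eqref{eq:taylor} we obtain
$$|Q_n(t,x)|=\frac{(\det L_n)^{1/6}}{2\pi}\Bigl|\int e^{i(y\eta+s\Phi_n(\eta))}\bigl(\tfrac12\Phi_n''(\eta)\bigr)^{1/6}\widehat\phi(\eta)\,d\eta\Bigr|,$$
where
$$\tfrac12\Phi_n''(\eta)=\frac{P(\xi_n+\eta/h_n)}{p_n}=\frac{\mu h_n^2+6(h_n\xi_n+\eta)^2}{\mu h_n^2+6(h_n\xi_n)^2+1}.$$
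Because the frame is normalized, $\Phi_n''\sim1$ on $E$ for large $n$. Since the coefficients of $\Phi_n$ are bounded, the amplitude is bounded in $C^1(E)$. The integral is thus $O(1)$, and it is $O(|s|^{-1/2})$ by van der Corput's lemma. When $|y|\ge C|s|$ with $C$ large, it is $O(|y|^{-1})$ by one integration by parts. Together these bounds give
$$|Q_n|^3\lesssim(\det L_n)^{1/2}\,G\circ L_n,\qquad G(z):=(1+|z|)^{-3/2}\in L^2(\R^2).$$
The same holds for $\wt Q_n$ with the corresponding map $\wt L_n$. Setting $M_n:=\wt L_nL_n^{-1}$, we find
\begin{equation}\label{eq:GG}
\|Q_n\wt Q_n\|_{L^3_{t,x}}^3\lesssim\int_{\R^2}G(z)\,(\det M_n)^{1/2}G(M_nz)\,dz.
\end{equation}

\textbf{Step 2. The majorants separate.} The map $G\mapsto(\det M_n)^{1/2}G\circ M_n$ is an isometry of $L^2(\R^2)$. After truncating $G$ in \eqref{eq:GG}, it is enough to prove that
$$(\det M_n)^{1/2}\,|K\cap M_n^{-1}K|\to0$$
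for every disc $K$ centered at the origin.

Suppose that this quantity is bounded below along a subsequence. Since $|K\cap M_n^{-1}K|\le|K|\min(1,1/\det M_n)$, we get $\det M_n\sim1$ and $|K\cap M_n^{-1}K|\gtrsim1$. Each component $\ell$ of $M_n$ is an affine function that is $O(1)$ on $K\cap M_n^{-1}K$. This set therefore lies in a strip of width $O(1/|\nabla\ell|)$. Hence $|\nabla\ell|\lesssim1$, and then also $|\ell(0)|\lesssim1$. So all the coefficients of $M_n$ are bounded.

Dropping the index $n$, we compute that $M(s,y)=(\wt s,\wt y)$, where
\begin{align*}
\wt s&=\frac{\wt p\,h^2}{p\,\wt h^2}\,s+\frac{\wt p\,(\wt t-t)}{\wt h^2},\\
\wt y&=\frac{h^2(\omega'(\wt\xi)-\omega'(\xi))}{p\,\wt h}\,s+\frac h{\wt h}\,y+\frac{x-\wt x-(t-\wt t)\omega'(\wt\xi)}{\wt h}.
\end{align*}
The two diagonal entries are bounded and their product is $\sim1$, so $h\sim\wt h$. The off-diagonal entry then gives $h|\omega'(\wt\xi)-\omega'(\xi)|\lesssim p$.

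Let $I$ be the interval with endpoints $\xi$ and $\wt\xi$. If $h|I|\ge1$, then $p_I\ge P(\xi)$ and $p_I\ge6(|I|/2)^2\ge h^{-2}$, so $p\le2p_I$. In that case \eqref{eq:weight} gives $|\omega'(\wt\xi)-\omega'(\xi)|\ge p|I|/4$, whence $h|I|\lesssim1$.

Thus $A(\gamma_n,\wt\gamma_n)$ is bounded along the subsequence. By orthogonality, the windows agree and $B(\gamma_n,\wt\gamma_n)\to\infty$. But for equal windows, $B(\gamma_n,\wt\gamma_n)$ is the sum of the absolute values of the two components of $M_n(0,0)$, which are bounded. This contradiction proves the lemma. \qed

\end{document}
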